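\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathcal W}
\newcommand{\eu}{\mathrm e}
\newcommand{\vn}{\mathbin{\overline\otimes}}

\begin{document}
\title[Zero divisors for free quantum groups]{The analytic zero divisor problem for free orthogonal and free unitary quantum groups}
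\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonzero element of the Hopf $^*$-algebra of $O_N^+$ or $U_N^+$, $N\geq 2$, has positive Fuglede--Kadison determinant. In particular it acts injectively on the $L^2$-space of the Haar state, so the quantum version of the analytic zero divisor conjecture holds for these quantum groups. It follows that the distribution of every non-scalar self-adjoint polynomial in the generators has no atoms, is log-H\"older continuous and has finite free entropy. The results also hold for finite direct and free products of these quantum groups, and for the free symplectic quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

The free orthogonal and free unitary quantum groups $O_N^+$ and $U_N^+$ were introduced by Wang (\cite{Wang}), and are among the basic examples of compact quantum groups in the sense of Woronowicz (\cite{Wor}). Their representation theory was determined by Banica (\cite{BanO,BanU}). Later Banica and Collins (\cite{BC}) developed a calculus for the Haar state and showed that the rescaled generators of $O_N^+$ converge to a free semicircular system as $N\to\infty$; Brannan (\cite{Bra}) proved that the convergence is strong. For fixed $N$, information on distributions has come from explicit computations with particular elements. The fundamental character of $O_N^+$ is semicircular (\cite{BanO}), and Banica, Collins and Zinn-Justin (\cite{BCZ}) computed the law of a single generator $u_{ij}$ and showed that it has no atoms.

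Whether an \emph{arbitrary} non-scalar polynomial in the generators can have an eigenvalue is a quantum instance of a well-known problem. The analytic zero divisor conjecture predicts that a nonzero element of the group algebra of a torsion-free group $\Gamma$ acts injectively on $\ell^2(\Gamma)$. This is the case of $1\times1$ matrices in the strong Atiyah conjecture. Linnell proved the former for right orderable groups (\cite{Lin1}) and the latter for free groups (\cite{Lin2}). Kyed and Thom (\cite{KT}) studied these questions for compact quantum groups of Kac type. In the coamenable case they reduced them to the absence of zero divisors in the Hopf algebra. Their F\o lner argument applies to $O_2^+$, but not to $O_N^+$ with $N\geq3$ or to $U_N^+$ with $N\geq 2$.

For the limiting semicircular system, absence of atoms was proved by Shlyakhtenko and Skoufranis (\cite{SS}). It was extended to tuples of full free entropy dimension in \cite{CS,MSW}, and H\"older estimates were obtained in \cite{BM}. The hypotheses of these theorems exclude algebraic relations between the variables. The generators of $O_N^+$ do satisfy relations, and for $N\geq3$ the von Neumann algebra of $O_N^+$ is even strongly $1$-bounded (\cite{BV}). To our knowledge the problem has remained open for all the non-coamenable quantum groups $O_N^+$ and $U_N^+$.

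In this article we solve it, in a stronger form. We show that if $G$ is a free orthogonal or free unitary quantum group of Kac type, then every nonzero $x\in\Pol(G)$ has positive Fuglede--Kadison determinant (Theorem~\ref{main}). The same is true for all quantum groups obtained by finitely many direct and free products from $O_N^+$, $U_N^+$, connected compact Lie groups and duals of bi-orderable groups. For self-adjoint non-scalar $x$ the determinants of $x-z$ are bounded below uniformly in $z\in\C$, which gives a modulus of continuity for the distribution of $x$ (Corollary~\ref{spectral}). We do not settle the Atiyah conjecture for matrices of arbitrary size.

The proof uses the translation symmetries of $G$. These preserve both the Haar state and the orthogonal decomposition of $\Pol(G)$ into coefficient spaces. We translate $x$ on both sides by homomorphisms with values in group algebras, which leaves its determinant unchanged. Jensen's inequality then isolates a single term of the translate. This term is the tensor product of a highest weight matrix coefficient and an element of a group algebra. We estimate the first factor by comparison with a semicircular element. A generation theorem of Chirvasitu (\cite{Chi}) lets us choose the translations so that the second factor is nonzero and supported in a coset of a product of free groups.

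The article is organized as follows. Section~\ref{prelim} fixes the notation and recalls the facts we need on quantum groups, determinants and ordered groups. In Section~\ref{weights} we prove the basic inequality and deduce a general criterion for positivity of determinants. Section~\ref{coefficient} contains the estimate for the highest weight coefficients of $O_N^+$, and Section~\ref{mainsec} the proof of the main theorem. In Section~\ref{applications} we discuss spectral measures, explicit bounds, the role of the Kac condition and possible extensions.

\section{Preliminaries}\label{prelim}

All $^*$-homomorphisms are unital. A \emph{tracial von Neumann algebra} is a von Neumann algebra with a fixed faithful normal tracial state, and tensor products carry the product trace. For a discrete group $\Gamma$ we view $\C\Gamma$ inside the group von Neumann algebra $L(\Gamma)$ with its canonical trace. The neutral element of a group is denoted by $1$.

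\subsection{Compact quantum groups}
We refer to \cite{NT,Wor} for the general theory. For a compact quantum group $G$ we write $\Pol(G)$ for its Hopf $^*$-algebra, $\Delta$ for the coproduct, $\varepsilon$ for the counit and $h$ for the Haar state, which is faithful on $\Pol(G)$. The iterated coproduct with $m$ tensor factors is denoted by $\Delta_m$. Except in Subsection~\ref{counter}, all quantum groups are of \emph{Kac type}. This means that $h$ is a trace, so $L^\infty(G)$ is a tracial von Neumann algebra.

For $\alpha\in\Irr(G)$ let $u^\alpha\in\B(H_\alpha)\otimes\Pol(G)$ be a unitary representative, and let $\Pol(G)_\alpha$ be the span of its entries $u^\alpha_{ij}$ in an orthonormal basis. These entries form a basis of $\Pol(G)$, and
\begin{equation}\label{schur}
h\big((u^\alpha_{ij})^*u^\beta_{kl}\big)=\delta_{\alpha\beta}\delta_{ik}\delta_{jl}/\dim H_\alpha .
\end{equation}
For a representation $U$ on $H$ and $\zeta\in H$ we put $U_{\zeta,\zeta}=\sum_{i,j}\bar\zeta_i\zeta_jU_{ij}$.

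The irreducible representations of $G_1\times G_2$ are the outer tensor products of those of $G_1$ and $G_2$. The free product $G_1*G_2$ is defined by $\Pol(G_1*G_2)=\Pol(G_1)*\Pol(G_2)$. Its nontrivial irreducible representations are, without repetitions, the tensor products of nontrivial irreducible representations taken alternately from the two factors. Its Haar state restricts to the Haar states of the factors (\cite{Wang}). Both constructions preserve the Kac property.

\subsection{Free orthogonal and free unitary quantum groups}
Fix $N\geq2$ and let $V=\C^N$, with standard basis $e_1,\dots,e_N$. The algebra $\Pol(O_N^+)$ is the universal $^*$-algebra generated by the entries of a unitary $N\times N$ matrix $u$ with $u=\bar u$, where $\bar u=(u_{ij}^*)$. For even $N$ let $J$ be the direct sum of $N/2$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Replacing the relation $u=\bar u$ by $u=J\bar uJ^{-1}$ gives the free symplectic quantum group $O_J^+$. Up to isomorphism, $O_N^+$ and $O_J^+$ are all the free orthogonal quantum groups of Kac type. The algebra $\Pol(U_N^+)$ is the universal $^*$-algebra generated by the entries of a matrix $v$ such that $v$ and $\bar v$ are unitary.

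\begin{theorem}[\cite{BanO,BanU}]\label{banica}
Let $G$ be $O_N^+$ or $O_J^+$.
\begin{enumerate}
\item The irreducible representations of $G$ can be listed as $u^0=1$, $u^1=u$, $u^2,\dots$, with $u\otimes u^k\cong u^{k-1}\oplus u^{k+1}$ for $k\geq1$.
\item If $z$ is the canonical generator of $\Pol(\T)$, then $v_{ij}\mapsto zu_{ij}$ defines an embedding $\Pol(U_N^+)\to\Pol(\T*G)$ preserving the Haar states.
\item For $G=O_N^+$, the intertwiners between tensor powers of $u$ are spanned by the Temperley--Lieb diagrams built from $t=\sum_ie_i\otimes e_i$ and $t^*$.
\end{enumerate}
\end{theorem}

For $O_N^+$ we realize $u^k$ on the subspace $H_k\subset V^{\otimes k}$ of vectors annihilated by $t^*$ in every pair of adjacent legs. Let $P_k$ be the orthogonal projection onto $H_k$ and put $d_k=\dim H_k$. Then $d_0=1$, $d_1=N$, and for $k\geq1$
\begin{equation}\label{dims}
d_{k+1}=Nd_k-d_{k-1},\qquad (d_k+d_{k-1})^2=1+(N+2)d_kd_{k-1}.
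\end{equation}
The second identity follows from the first by induction.

Let $\Gamma_N=(\Z/2\Z)^{*N}$, with canonical generators $\gamma_1,\dots,\gamma_N$. The map $u_{ij}\mapsto\delta_{ij}\gamma_i$ makes $\widehat{\Gamma_N}$ a quantum subgroup of $O_N^+$. The classical group $O_N$ is another one.

\begin{theorem}[\cite{Chi}]\label{generation}
For $N\geq3$ the quantum group $O_N^+$ is topologically generated by $O_N$ and $\widehat{\Gamma_N}$. That is, a linear map between finite-dimensional representations of $O_N^+$ is an intertwiner whenever it intertwines their restrictions to both subgroups.
\end{theorem}

\subsection{The Fuglede--Kadison determinant}
Let $M$ be a tracial von Neumann algebra, and let $\mu_y$ denote the distribution of a self-adjoint $y\in M$. The determinant of $x\in M$ is
\[
\det(x)=\exp\int\log s\,d\mu_{|x|}(s)\in[0,\|x\|].
\]
It is multiplicative, $\det(x^*)=\det(x)$, and unitaries have determinant $1$ (\cite{FK}). Hence $\det(x\otimes y)=\det(x)\det(y)$. If $\det(x)>0$, then $\mu_{|x|}$ has no atom at $0$, so $x$ is injective on $L^2(M)$. The determinant depends only on the moments of $x^*x$. It is therefore preserved by trace-preserving $^*$-homomorphisms, even those defined only on a $^*$-subalgebra.

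By a theorem of Brown (\cite{Brown}), $\log\det f(z)$ is subharmonic or identically $-\infty$ whenever $f$ is a holomorphic $M$-valued function. In particular, for a polynomial $f$ with coefficients in $M$,
\begin{equation}\label{submean}
\log\det f(0)\leq\frac1{2\pi}\int_0^{2\pi}\log\det f(\eu^{i\theta})\,d\theta .
\end{equation}

\subsection{Ordered groups and Jensen's inequality}
An \emph{ordered group} is a group with a total order invariant under both left and right multiplication. A group admitting such an order is \emph{bi-orderable}. Finite products of ordered groups will be ordered lexicographically. We use two classical facts, for which see \cite{CR}.

First, a free product of ordered groups has an order extending the given ones (Vinogradov, \cite{Vin}). In particular free groups are bi-orderable. Second, every nontrivial finitely generated ordered group has a nonzero nondecreasing homomorphism to $\R$. This is H\"older's theorem, applied to the quotient by the largest proper convex subgroup.

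The next lemma is a form of Jensen's inequality. The idea goes back to Arveson's subdiagonal algebras (\cite{Arv}), and related leading term arguments appear in \cite{Lin1,Den}. We include a proof of the version we need.

\begin{lemma}\label{jensen}
Let $M$ be a tracial von Neumann algebra, let $\Lambda$ be an ordered group, and let $y=\sum_{\gamma\in S}y_\gamma\otimes\gamma\in M\otimes\C\Lambda$, where $S$ is finite and nonempty. Then $\det(y)\geq\det(y_{\max S})$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being clear. Let $|S|\geq2$. Multiplying by a group element, we may assume that $\max S=1$. We may also assume that $S$ generates $\Lambda$.

Choose a nonzero nondecreasing homomorphism $\varphi\colon\Lambda\to\R$ and put $S_0=S\cap\ker\varphi$. Then $1\in S_0\neq S$, and $\varphi<0$ on $S\setminus S_0$. The homomorphisms vanishing on $S_0$ form a rational subspace of the finite-dimensional space $\operatorname{Hom}(\Lambda,\R)$, and negativity on $S\setminus S_0$ is an open condition. Hence there is a homomorphism $\psi\colon\Lambda\to\Z$ which vanishes on $S_0$ and is negative on $S\setminus S_0$.

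Consider the polynomial $f(z)=\sum_{\gamma\in S}z^{-\psi(\gamma)}y_\gamma\otimes\gamma$. For $|z|=1$ the element $f(z)$ is the image of $y$ under a trace-preserving automorphism. Thus \eqref{submean} gives $\det(y)\geq\det f(0)$. The induction hypothesis applies to $f(0)=\sum_{\gamma\in S_0}y_\gamma\otimes\gamma$.
\end{proof}

\begin{corollary}\label{coset}
Let $\Gamma_0$ be a bi-orderable subgroup of a group $\Gamma$. Every nonzero element of $\C\Gamma$ supported in a single coset of $\Gamma_0$ has positive determinant.
\end{corollary}

\begin{proof}
Translate the support into $\Gamma_0$ and apply Lemma~\ref{jensen} with $M=\C$.
\end{proof}

\section{Highest weights and lower bounds for determinants}\label{weights}

The goal of this section is a criterion for positivity of determinants on $\Pol(G)$ (Theorem~\ref{criterion}) which is stable under direct and free products.

\subsection{Weight systems and symbols}
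Let $\Lambda$ be a group and let $r\colon\Pol(G)\to\C\Lambda$ be a Hopf $^*$-homomorphism. For a finite-dimensional unitary representation $U$ of $G$ we have $(\id\otimes r)(U)=\sum_\gamma Q_\gamma\otimes\gamma$, where the $Q_\gamma$ are mutually orthogonal projections with sum $1$. We call $\gamma$ a \emph{weight} of $U$ if $Q_\gamma\neq0$, and we call the rank of $Q_\gamma$ its \emph{multiplicity}.

\begin{definition}
The pair $(\Lambda,r)$ is a \emph{weight system} for $G$ if $\Lambda$ is ordered, the largest weight $\lambda(\alpha)$ of each $\alpha\in\Irr(G)$ has multiplicity one, and the map $\lambda\colon\Irr(G)\to\Lambda$ is injective.
\end{definition}

Given a weight system, choose in each $H_\alpha$ an orthonormal basis of weight vectors whose first vector has weight $\lambda(\alpha)$. Put $w_\alpha=u^\alpha_{11}$. For a nonzero $x=\sum_{\beta,i,j}c^\beta_{ij}u^\beta_{ij}$, let $\alpha=\alpha(x)$ maximize $\lambda$ among those $\beta$ for which the matrix $c^\beta$ is nonzero. Define the \emph{symbol} of $x$ by
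\begin{equation}\label{symbol}
\sigma(x)=\sum_{i,j}c^\alpha_{ij}\,u^\alpha_{i1}\otimes u^\alpha_{1j}\in\Pol(G)_\alpha\otimes\Pol(G)_\alpha .
\end{equation}
The symbol is nonzero, since the entries of $u^\alpha$ are linearly independent.

\begin{remark}\label{scalars}
Suppose that $x$ is self-adjoint and non-scalar. Then for some nontrivial $\beta$ both $\beta$ and its conjugate $\bar\beta$ occur in $x$. We have $\lambda(\beta)\neq1$, and the weights of $\bar\beta$ are the inverses of the weights of $\beta$. So at least one of $\lambda(\beta)$ and $\lambda(\bar\beta)$ exceeds $1$. Consequently $\alpha(x-z)=\alpha(x)$ and $\sigma(x-z)=\sigma(x)$ for all $z\in\C$.
\end{remark}

\begin{proposition}\label{basic}
Let $(\Lambda,r)$ be a weight system for $G$. Let $\pi\colon\Pol(G)\to M$ and $\pi'\colon\Pol(G)\to M'$ be $^*$-homomorphisms into tracial von Neumann algebras, not necessarily trace-preserving. Then for every nonzero $x\in\Pol(G)$
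\[
\det(x)\geq\det(w_{\alpha(x)})\,\det\big((\pi\otimes\pi')(\sigma(x))\big).
\]
\end{proposition}

\begin{proof}
Consider the $^*$-homomorphism
\[
\Theta=(\pi\otimes r\otimes\id\otimes r\otimes\pi')\circ\Delta_5\colon\Pol(G)\to M\vn L(\Lambda)\vn L^\infty(G)\vn L(\Lambda)\vn M'.
\]
The composition of $\Theta$ with the product trace is a convolution of five states, one of which is $h$. By invariance this convolution equals $h$. Thus $\det(x)=\det\Theta(x)$.

Let $\gamma^\beta_a$ denote the weight of the $a$-th basis vector of $H_\beta$. Then $r(u^\beta_{ab})=\delta_{ab}\gamma^\beta_a$, and so
\[
\Theta(x)=\sum_\beta\sum_{a,b}\sum_{i,j}c^\beta_{ij}\;\pi(u^\beta_{ia})\otimes\gamma^\beta_a\otimes u^\beta_{ab}\otimes\gamma^\beta_b\otimes\pi'(u^\beta_{bj}).
\]
We regard this as an element of $(M\vn M'\vn L^\infty(G))\otimes\C[\Lambda\times\Lambda]$. Put $\alpha=\alpha(x)$. If $c^\beta\neq0$, then
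\[
(\gamma^\beta_a,\gamma^\beta_b)\leq(\lambda(\alpha),\lambda(\alpha)),
\]
with equality only for $\beta=\alpha$ and $a=b=1$. The coefficient of $(\lambda(\alpha),\lambda(\alpha))$ in $\Theta(x)$ is therefore $(\pi\otimes\pi')(\sigma(x))\otimes w_\alpha$. Now apply Lemma~\ref{jensen}.
\end{proof}

\subsection{The class $\W$}

\begin{definition}\label{classW}
A compact quantum group $G$ of Kac type belongs to the class $\W$ if the following conditions hold.
\begin{enumerate}
\item $G$ has a weight system with $\det(w_\alpha)>0$ for all $\alpha\in\Irr(G)$.
\item For every finite set $\mathcal F\subset\Irr(G)$ there are a group $\Gamma$, a bi-orderable normal subgroup $\Gamma_0$ of $\Gamma$ and a $^*$-homomorphism $\pi\colon\Pol(G)\to\C\Gamma$ with two properties: $\pi$ is injective on $\bigoplus_{\alpha\in\mathcal F}\Pol(G)_\alpha$, and for each $\alpha\in\mathcal F$ the space $\pi(\Pol(G)_\alpha)$ is supported in a single coset of $\Gamma_0$.
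\end{enumerate}
A map $\pi$ as in (2) is called a \emph{model} for $\mathcal F$.
\end{definition}

\begin{theorem}\label{criterion}
If $G\in\W$, then $\det(x)>0$ for every nonzero $x\in\Pol(G)$. If $x$ is self-adjoint and non-scalar, then $\inf_{z\in\C}\det(x-z)>0$.
\end{theorem}

\begin{proof}
Let $\pi$ be a model for $\{\alpha(x)\}$. Then $(\pi\otimes\pi)(\sigma(x))$ is a nonzero element of $\C[\Gamma\times\Gamma]$ supported in one coset of $\Gamma_0\times\Gamma_0$. Its determinant is positive by Corollary~\ref{coset}, so $\det(x)>0$ by Proposition~\ref{basic}. If $x$ is self-adjoint and non-scalar, Remark~\ref{scalars} shows that the same lower bound holds for every $x-z$.
\end{proof}

\begin{proposition}\label{products}
If $G_1,G_2\in\W$, then $G_1\times G_2\in\W$ and $G_1*G_2\in\W$.
\end{proposition}

\begin{proof}
Let $(\Lambda_i,r_i)$ be weight systems as in Definition~\ref{classW}(1). For the direct product use $(\Lambda_1\times\Lambda_2,r_1\otimes r_2)$. The highest weight of $(\alpha_1,\alpha_2)$ is $(\lambda(\alpha_1),\lambda(\alpha_2))$. It has multiplicity one, and the corresponding coefficient is $w_{\alpha_1}\otimes w_{\alpha_2}$. Tensor products of models give condition (2).

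For the free product, give $\Lambda_1*\Lambda_2$ an order extending the given ones and take $r=r_1*r_2$. Let $\alpha=\alpha_1\otimes\dots\otimes\alpha_n$ be an alternating product of nontrivial irreducible representations. A tensor product of weight vectors of weights $\delta_1,\dots,\delta_n$ has weight $\delta_1\cdots\delta_n$. By two-sided invariance of the order this is at most $\lambda(\alpha_1)\cdots\lambda(\alpha_n)$, with equality only if $\delta_j=\lambda(\alpha_j)$ for all $j$. So the highest weight has multiplicity one. It is a reduced word, because $\lambda(\alpha_j)\neq1$, and hence it determines $\alpha$. Moreover $w_\alpha=w_{\alpha_1}\cdots w_{\alpha_n}$ has positive determinant.

Given a finite set $\mathcal F\subset\Irr(G_1*G_2)$, let $\mathcal F_i$ consist of the trivial representation and all letters from $\Irr(G_i)$ occurring in elements of $\mathcal F$. Choose models $\pi_i\colon\Pol(G_i)\to\C\Gamma^{(i)}$ for $\mathcal F_i$, with subgroups $\Gamma^{(i)}_0$, and put $\pi=\pi_1*\pi_2$. By injectivity of $\pi_i$, there is a linear complement $C_i$ of $\C1$ in $\C\Gamma^{(i)}$ containing $\pi_i(\Pol(G_i)_\beta)$ for all nontrivial $\beta\in\mathcal F_i$. The algebra $\C[\Gamma^{(1)}*\Gamma^{(2)}]$ is the direct sum of $\C1$ and the alternating tensor products of $C_1$ and $C_2$. This gives the required injectivity of $\pi$.

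Finally let $\Gamma_0$ be the kernel of
\[
\Gamma^{(1)}*\Gamma^{(2)}\to(\Gamma^{(1)}/\Gamma^{(1)}_0)*(\Gamma^{(2)}/\Gamma^{(2)}_0).
\]
For $\alpha\in\mathcal F$ the space $\pi(\Pol(G_1*G_2)_\alpha)$ is supported in a product of cosets of $\Gamma_0$, which is a single coset. By the Kurosh subgroup theorem, $\Gamma_0$ is a free product of a free group and conjugates of the groups $\Gamma^{(i)}_0$. It is therefore bi-orderable.
\end{proof}

Our models will be convolution products, as in the theory of Hopf images and topological generation (\cite{BB,BCV}).

\begin{lemma}\label{convolution}
Let $\mathcal F\subset\Irr(G)$ be finite and let $U=\bigoplus_{\alpha\in\mathcal F}u^\alpha$. Let $(\pi_g)_{g\in I}$ be a family of Hopf $^*$-homomorphisms $\Pol(G)\to\C\Gamma$, and let $E_g$ be the span of the weight projections of $U$ with respect to $\pi_g$. Suppose that the spaces $E_g$ generate the algebra $\bigoplus_{\alpha\in\mathcal F}\B(H_\alpha)$. Then for some $g_1,\dots,g_m\in I$ the map
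\[
\pi=(\pi_{g_1}\otimes\dots\otimes\pi_{g_m})\circ\Delta_m\colon\Pol(G)\to\C[\Gamma^m]
\]
is injective on $\bigoplus_{\alpha\in\mathcal F}\Pol(G)_\alpha$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_m$ so that $E=\operatorname{span}(E_{g_1}\cdots E_{g_m})$ has maximal dimension. Each $E_g$ contains $1$, so maximality gives $EE_g\subset E$ for all $g$. As $1\in E$, we obtain $E=\bigoplus_{\alpha\in\mathcal F}\B(H_\alpha)$.

Every $x\in\bigoplus_{\alpha\in\mathcal F}\Pol(G)_\alpha$ equals $(\omega\otimes\id)(U)$ for a linear functional $\omega$ on $E$. Writing $Q^g_\gamma$ for the weight projections, we have
\[
\pi(x)=\sum_{\delta_1,\dots,\delta_m\in\Gamma}\omega\big(Q^{g_1}_{\delta_1}\cdots Q^{g_m}_{\delta_m}\big)\,(\delta_1,\dots,\delta_m).
\]
The products of projections in this sum span $E$. So $\pi(x)=0$ forces $\omega=0$.
\end{proof}

\begin{example}\label{classical}
The dual of a bi-orderable group belongs to $\W$, with $r$ and $\pi$ the identity maps.

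Every connected compact Lie group $K$ also belongs to $\W$. Restriction to a maximal torus, with a lexicographic order on its character lattice, is a weight system by the theorem of the highest weight. Each $w_\alpha$ is a nonzero real analytic function on $K$, so $\log|w_\alpha|$ is integrable. The conjugates of the torus cover $K$, so Lemma~\ref{convolution} gives models in which $\Gamma=\Gamma_0$ is free abelian.
\end{example}

\section{The highest weight coefficients of $O_N^+$}\label{coefficient}

In this section we verify Definition~\ref{classW}(1) for $O_N^+$. Let $r\colon\Pol(O_N^+)\to\C[\Z]$ be restriction to the subgroup $SO_2$ rotating the first two coordinates. In additive notation, the weights of $u$ are $1$ and $-1$, each with multiplicity one, and $0$ with multiplicity $N-2$. We choose the orientation so that $\xi=(e_1+ie_2)/\sqrt2$ has weight $1$, and put $w=u_{\xi,\xi}$.

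\begin{lemma}\label{weightO}
The pair $(\Z,r)$ is a weight system for $O_N^+$, with $\lambda(u^k)=k$ and highest weight coefficients $w^k$. Moreover $\det(w)=\det(u_{11})$, where $u_{11}=u_{e_1,e_1}$ is the standard generator.
\end{lemma}

\begin{proof}
The largest weight of $u^{\otimes k}$ is $k$, and its weight space is $\C\xi^{\otimes k}$. Every irreducible summand of $u^{\otimes k}$ other than $u^k$ occurs in a smaller tensor power, so all its weights are less than $k$. Hence $\xi^{\otimes k}\in H_k$, which proves the first statement.

Let $R$ be the projection onto the fixed vectors of $u^{\otimes2m}$, and put $\eta=(\bar\xi\otimes\xi)^{\otimes m}$. Since $w^*=u_{\bar\xi,\bar\xi}$, we have
\[
h((w^*w)^m)=\|R\eta\|^2,\qquad h(u_{11}^{2m})=\|Re_1^{\otimes2m}\|^2 .
\]
The range of $R$ is spanned by the vectors associated with noncrossing pairings. Such a pairing joins odd positions to even ones, and $\sum_i\bar\xi_i\xi_i=1$. So each of these vectors has inner product $1$ with $\eta$, and also with $e_1^{\otimes 2m}$. Thus $R\eta=Re_1^{\otimes2m}$, and $w^*w$ has the same moments as $u_{11}^2$.
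\end{proof}

The law of $u_{11}$ was computed in \cite{BCZ}. We need only its Jacobi parameters, which can be derived directly. Put $S_k=d_k+d_{k-1}$ for $k\geq1$, and note that $S_k\geq3$.

\begin{lemma}\label{jacobi}
The monic orthogonal polynomials of $\mu_{u_{11}}$ satisfy $p_0=1$, $p_1(s)=s$ and $sp_k(s)=p_{k+1}(s)+\beta_kp_{k-1}(s)$ for $k\geq 1$, where
\[
\beta_k=\frac1{N+2}\cdot\frac{S_k-(-1)^k}{S_k+(-1)^k}.
\]
\end{lemma}

\begin{proof}
Put $\zeta_k=P_ke_1^{\otimes k}$, $a_k=\|\zeta_k\|^2$ and $q_k=u^k_{\zeta_k,\zeta_k}$. Then $q_0=1$ and $q_1=u_{11}$.

Let $T\colon H_j\to V^{\otimes k}$ be an isometric intertwiner. Viewed as a map into $V^{\otimes j}$, its adjoint satisfies $T^*=P_jT^*$ and is a linear combination of Temperley--Lieb diagrams. A diagram sends $e_1^{\otimes k}$ either to $e_1^{\otimes j}$ or to a vector with a copy of $t$ in two adjacent legs. Vectors of the latter kind are annihilated by $P_j$. Hence $T^*e_1^{\otimes k}\in\C\zeta_j$. Decomposing $u^{\otimes k}$ into irreducibles, we obtain
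\[
(u_{11})^k=q_k+\sum_{j<k}c_{kj}q_j\qquad\text{with }c_{kj}\geq0 .
\]
By induction, $q_k=p_k(u_{11})$ for a real monic polynomial $p_k$ of degree $k$. By \eqref{schur}, the $q_k$ are mutually orthogonal and $h(q_k^2)=a_k^2/d_k$.

We show by induction on $k\geq1$ that $a_0,\dots,a_k$ are positive and that
\begin{equation}\label{Ak}
A_k:=\frac{d_{k-1}a_k}{a_{k-1}}=\frac{S_k-(-1)^k}{N+2}.
\end{equation}
For $k=1$ both sides equal $1$. Assume the statement for $k$. By the fusion rules, $u_{11}q_k$ has components only in the coefficient spaces of $u^{k-1}$ and $u^{k+1}$. Thus
\begin{equation}\label{three}
u_{11}q_k=q_{k+1}+\beta_kq_{k-1},\qquad\beta_k=\frac{h(q_k^2)}{h(q_{k-1}^2)}=\frac{A_k^2}{d_{k-1}d_k}.
\end{equation}
We have $\varepsilon(u_{11})=1$ and $\varepsilon(q_j)=a_j$. Applying $\varepsilon$ to \eqref{three} and multiplying by $d_k/a_k$ gives $d_k=A_{k+1}+A_k$. Since $S_{k+1}+S_k=(N+2)d_k$, this proves \eqref{Ak} for $k+1$. In particular $a_{k+1}>0$.

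Finally, $(N+2)d_{k-1}d_k=S_k^2-1$ by \eqref{dims}. Substituting this and \eqref{Ak} in \eqref{three} gives the formula for $\beta_k$.
\end{proof}

\begin{proposition}\label{detw}
For all $N\geq2$ we have $\det(w)=\det(u_{11})\geq(\eu(N+2))^{-1/2}$.
\end{proposition}

\begin{proof}
Let $\mu=\mu_{u_{11}}$, and let $\nu$ be the centred semicircle law of variance $b=1/(N+2)$. All Jacobi parameters of $\nu$ equal $b$, and $\int\log|s|\,d\nu=\frac12\log b-\frac12$. Both measures are symmetric and compactly supported. Markov's theorem on continued fractions (\cite{Chih}), applied to the Cauchy transform at $iy$ with $y>0$, gives
\[
g_\mu(y):=\int\frac{y}{s^2+y^2}\,d\mu(s)=\cfrac1{y+\cfrac{\beta_1}{y+\cfrac{\beta_2}{y+\dotsb}}},
\]
and similarly for $\nu$. Each convergent of this fraction is decreasing in the parameters with odd index and increasing in those with even index. By Lemma~\ref{jacobi}, $\beta_k>b$ for odd $k$ and $\beta_k<b$ for even $k$. Therefore $g_\mu\leq g_\nu$.

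For $L>0$, Tonelli's theorem gives
\[
\int\log\frac{s^2+L^2}{s^2}\,d\mu(s)=2\int_0^Lg_\mu(y)\,dy\leq2\int_0^Lg_\nu(y)\,dy=\int\log\frac{s^2+L^2}{s^2}\,d\nu(s)<\infty .
\]
Here the integrand is $+\infty$ at $s=0$. As $L\to\infty$ we have $\int\log(s^2+L^2)\,d(\mu-\nu)\to0$. Hence $\int\log|s|\,d\mu\geq\int\log|s|\,d\nu$, which is the required estimate.
\end{proof}

\section{Zero divisors for free quantum groups}\label{mainsec}

The aim of this section is to prove the following theorem.

\begin{theorem}\label{main}
Let $G$ be $O_N^+$, $U_N^+$ or $O_J^+$, with $N\geq2$. Alternatively, let $G$ be obtained by finitely many direct and free products from quantum groups $O_N^+$ and $U_N^+$ of arbitrary sizes $N\geq 2$, connected compact Lie groups and duals of bi-orderable groups. Then:
\begin{enumerate}
\item every nonzero $x\in\Pol(G)$ satisfies $\det(x)>0$, and in particular $x\zeta\neq0$ for all nonzero $\zeta\in L^2(G)$;
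\item every self-adjoint non-scalar $x\in\Pol(G)$ satisfies $\inf_{z\in\C}\det(x-z)>0$.
\end{enumerate}
\end{theorem}

It remains to construct models for $O_N^+$. For $g\in O_N$, define a Hopf $^*$-homomorphism $\pi_g\colon\Pol(O_N^+)\to\C\Gamma_N$ by
\[
(\id\otimes\pi_g)(u)=g\operatorname{diag}(\gamma_1,\dots,\gamma_N)g^{-1}.
\]
Fix $n\geq0$, put $U=\bigoplus_{k\leq n}u^k$, and let $E_g$ be as in Lemma~\ref{convolution}.

\begin{lemma}\label{fullalgebra}
The spaces $E_g$, $g\in O_N$, generate the algebra $\bigoplus_{k\leq n}\B(H_k)$.
\end{lemma}

\begin{proof}
They generate a unital $^*$-subalgebra $\mathcal A$. Composing the maps $\pi_g$ with characters of $\Gamma_N$ gives evaluation at every reflection in $O_N$. So $\mathcal A$ contains the images under $U$ of all reflections, and hence of all elements of $O_N$. It also contains the weight projections for $\widehat{\Gamma_N}$. For $N\geq3$, Theorem~\ref{generation} shows that the commutant of $\mathcal A$ consists of self-intertwiners of $U$. The bicommutant theorem then gives the claim.

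For $N=2$ we argue directly. By the fusion rules, $H_k$ has dimension $k+1$ and $SO_2$-weights $k,k-2,\dots,-k$, each with multiplicity one. Let $f=e_1\otimes e_2\otimes e_1\otimes\cdots\in H_k$. It spans the weight space of the reduced word $\gamma_1\gamma_2\gamma_1\cdots$ of length $k$. So the image of $\mathcal A$ in $\B(H_k)$ contains the projection onto $\C f$.

All coordinates of $f$ in the product basis formed from $\xi$ and $\bar\xi$ are nonzero. Thus $f$ has a nonzero component in each $SO_2$-weight space of $H_k$, and is cyclic for $\mathcal A$. An operator on $H_k$ commuting with $\mathcal A$ preserves $\C f$ and is therefore scalar. The spaces $H_k$ are thus irreducible $\mathcal A$-modules of different dimensions, and the claim follows.
\end{proof}

\begin{proposition}\label{OinW}
The quantum group $O_N^+$ belongs to $\W$ for every $N\geq2$.
\end{proposition}

\begin{proof}
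Condition (1) follows from Lemma~\ref{weightO} and Proposition~\ref{detw}. By Lemmas~\ref{convolution} and~\ref{fullalgebra}, some convolution product $\pi\colon\Pol(O_N^+)\to\C[\Gamma_N^m]$ of the maps $\pi_g$ is injective on the sum of the coefficient spaces of $u^0,\dots,u^n$.

Let $F\subset\Gamma_N$ be the subgroup of words of even length. It is normal, and it is free of rank $N-1$, so $F^m$ is bi-orderable. With respect to any $\pi_g$, every weight of $u^k$ is a product of $k$ generators. Hence $\pi$ maps the coefficients of $u^k$ into the span of the coset $(\gamma_1^k,\dots,\gamma_1^k)F^m$. Since $n$ is arbitrary, condition (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{OinW} and~\ref{products} and Example~\ref{classical}, the class $\W$ contains all iterated direct and free products of quantum groups $O_N^+$, connected compact Lie groups and duals of bi-orderable groups. Theorem~\ref{criterion} gives (1) and (2) for these.

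If $G$ involves factors $U_N^+$, replace each of them by $\T*O_N^+$, and call the result $G'$. The embeddings of Theorem~\ref{banica}(2) are Hopf $^*$-homomorphisms. They induce an injective Hopf $^*$-homomorphism $\Pol(G)\to\Pol(G')$, which preserves the Haar states by uniqueness. As $G'\in\W$, statements (1) and (2) hold for $G$.

Finally let $G=O_J^+$. Restriction to the circle $\{\operatorname{diag}(z,\bar z,1,\dots,1):z\in\T\}$ is a weight system, by the first part of the proof of Lemma~\ref{weightO}. Its highest weight coefficients are the powers of the generator $u_{11}$.

Let $\mathcal E\subset\Pol(O_J^+)$ be the unital algebra generated by the elements $u_{ij}^*u_{kl}$. It contains all products of an even number of generators. Applying Theorem~\ref{banica}(2) to both $O_J^+$ and $O_N^+$, we obtain a trace-preserving embedding
\[
\iota\colon\mathcal E\to\Pol(O_N^+),\qquad u_{ij}^*u_{kl}\mapsto u_{ij}u_{kl}.
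\]
In particular, the generator $u_{11}$ of $O_J^+$ has positive determinant by Proposition~\ref{detw}.

For nonzero $x\in\Pol(O_J^+)$, formula \eqref{symbol} shows that $\sigma(x)^*\sigma(x)$ is a nonzero element of $\mathcal E\otimes\mathcal E$. Its image under $\iota\otimes\iota$ has positive determinant, by the case $O_N^+\times O_N^+$ already proved. So $\det\sigma(x)>0$. Proposition~\ref{basic}, with $\pi$ and $\pi'$ both the inclusion into $L^\infty(O_J^+)$, now gives (1). Remark~\ref{scalars} gives (2).
\end{proof}

\section{Applications and examples}\label{applications}

\subsection{Spectral measures of polynomials}
The passage below from logarithmic potentials to a modulus of continuity is the argument of Craig and Simon (\cite{CrS}).

\begin{corollary}\label{spectral}
Let $G$ be as in Theorem~\ref{main}, and let $x\in\Pol(G)$ be non-scalar. Then $x$ has no eigenvalues on $L^2(G)$. If $x$ is self-adjoint, there is a constant $C$ such that
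\[
\mu_x(I)\leq\frac{C}{\log(1/|I|)}
\]
for every interval $I$ of length $0<|I|<1$. Moreover $\iint\log|s-s'|\,d\mu_x(s)\,d\mu_x(s')>-\infty$, so $x$ has finite free entropy.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{main}(1) applied to $x-z$. Let $x$ be self-adjoint and put $c=\inf_z\det(x-z)>0$. We may assume that $I$ contains a point $s'$ of the spectrum of $x$. Then
\[
\log c\leq\int\log|s-s'|\,d\mu_x(s)\leq\mu_x(I)\log|I|+\log(1+2\|x\|).
\]
This gives the estimate with $C=\log((1+2\|x\|)/c)$. Integrating the first inequality over $s'$ gives the last statement.
\end{proof}

\subsection{Examples}

\begin{example}
The conclusions of Theorem~\ref{main} and Corollary~\ref{spectral} pass to $^*$-subalgebras. They apply for instance to the algebra generated by $u_{11},\dots,u_{1N}$, the coordinates of the free real sphere with its invariant state. They also apply to the even part of $\Pol(O_N^+)$, which is the Hopf $^*$-algebra of the projective quantum group $PO_N^+$.
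\end{example}

\begin{example}
Classical translations give an explicit bound. Let $P$ be a noncommutative polynomial of degree $k\geq1$ in $N^2$ variables, with homogeneous part $P^{\mathrm{top}}$ of degree $k$. Let $\eta,\eta'\in\C^N$ be unit vectors with $\sum_i\eta_i^2=\sum_i(\eta_i')^2=0$. Then in $L^\infty(O_N^+)$
\begin{equation}\label{explicit}
\det P(u)\geq(\eu(N+2))^{-k/2}\,\big|P^{\mathrm{top}}\big((\eta_i\overline{\eta'_j})_{i,j}\big)\big| .
\end{equation}
To see this, choose $g,g'\in O_N$ with $g\xi=\eta$ and $g'\eta'=\xi$. Let $a(z)\in SO_2$ act on $\xi$ as multiplication by $z$. The coefficient of $z^k$ in the Laurent polynomial $P(ga(z)g')$ is the value of $P^{\mathrm{top}}$ appearing in \eqref{explicit}. If it is nonzero, then $\alpha(P(u))=u^k$, and this coefficient equals $\sigma(P(u))$ evaluated at $(g,g')$. Propositions~\ref{basic} and~\ref{detw} now give \eqref{explicit}.

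The right-hand side of \eqref{explicit} vanishes for elements such as $u_{11}u_{22}-u_{22}u_{11}$. This is why the noncommutative models of Section~\ref{mainsec} are needed.
\end{example}

\subsection{A counterexample}\label{counter}
Theorem~\ref{main} does not extend to all free orthogonal quantum groups. For $0<q<1$, the quantum group $SU_q(2)$ is free orthogonal and its Hopf algebra is a domain, but it is not of Kac type. If $\gamma$ is its standard off-diagonal generator, the Haar state gives $\gamma^*\gamma$ the distribution $(1-q^2)\sum_{n\geq0}q^{2n}\delta_{q^{2n}}$ (see \cite{NT}). Thus $1-\gamma^*\gamma$ is a nonzero polynomial with nontrivial kernel.

\subsection{Further perspectives}
By Theorem~\ref{main}, a nonzero matrix over $\Pol(G)$ with a single row or a single column has von Neumann rank $1$. The Atiyah conjecture for $G$ asks whether every matrix over $\Pol(G)$ has integer rank. Lemma~\ref{jensen} allows matrix coefficients, but the leading coefficient of an injective matrix may be singular, so our argument does not answer this question. We also do not know whether the modulus of continuity in Corollary~\ref{spectral} can be improved to a power of $|I|$ for $O_N^+$ and $U_N^+$, as it can for semicircular systems (\cite{BM}).

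\begin{thebibliography}{99}
\bibitem{Arv} W.~Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. 89 (1967).
\bibitem{BanO} T.~Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996).
\bibitem{BanU} T.~Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. 190 (1997).
\bibitem{BB} T.~Banica and J.~Bichon, \emph{Hopf images and inner faithful representations}, Glasg. Math. J. 52 (2010).
\bibitem{BC} T.~Banica and B.~Collins, \emph{Integration over compact quantum groups}, Publ. Res. Inst. Math. Sci. 43 (2007).
\bibitem{BCZ} T.~Banica, B.~Collins and P.~Zinn-Justin, \emph{Spectral analysis of the free orthogonal matrix}, Int. Math. Res. Not. (2009).
\bibitem{BM} M.~Banna and T.~Mai, \emph{H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information}, J. Funct. Anal. 279 (2020).
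\bibitem{Bra} M.~Brannan, \emph{Strong asymptotic freeness for free orthogonal quantum groups}, Canad. Math. Bull. 57 (2014).
\bibitem{BCV} M.~Brannan, B.~Collins and R.~Vergnioux, \emph{The Connes embedding property for quantum group von Neumann algebras}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{BV} M.~Brannan and R.~Vergnioux, \emph{Orthogonal free quantum group factors are strongly $1$-bounded}, Adv. Math. 329 (2018).
\bibitem{Brown} L.~G.~Brown, \emph{Lidskii's theorem in the type II case}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, 1986.
\bibitem{CS} I.~Charlesworth and D.~Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. 271 (2016).
\bibitem{Chih} T.~S.~Chihara, \emph{An introduction to orthogonal polynomials}, Gordon and Breach, 1978.
\bibitem{Chi} A.~Chirvasitu, \emph{Topological generation results for free unitary and orthogonal groups}, Internat. J. Math. 31 (2020).
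\bibitem{CR} A.~Clay and D.~Rolfsen, \emph{Ordered groups and topology}, Grad. Stud. Math. 176, Amer. Math. Soc., 2016.
\bibitem{CrS} W.~Craig and B.~Simon, \emph{Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices}, Comm. Math. Phys. 90 (1983).
\bibitem{Den} C.~Deninger, \emph{Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents}, J. Reine Angew. Math. 651 (2011).
\bibitem{FK} B.~Fuglede and R.~V.~Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. 55 (1952).
\bibitem{KT} D.~Kyed and A.~Thom, \emph{Applications of F\o lner's condition to quantum groups}, J. Noncommut. Geom. 7 (2013).
\bibitem{Lin1} P.~A.~Linnell, \emph{Zero divisors and $L^2(G)$}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992).
\bibitem{Lin2} P.~A.~Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. 5 (1993).
\bibitem{MSW} T.~Mai, R.~Speicher and M.~Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. 304 (2017).
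\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.
\bibitem{SS} D.~Shlyakhtenko and P.~Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{Vin} A.~A.~Vinogradov, \emph{On the free product of ordered groups}, Mat. Sbornik 25 (1949).
\bibitem{Wang} S.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995).
\bibitem{Wor} S.~L.~Woronowicz, \emph{Compact quantum groups}, in: Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998.
\end{thebibliography}
\end{document}
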